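# The Least Work of Finite-time Memory Erasure with Barrier and Tilt Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double-well memory is usually operated through two controls, its barrier and its tilt. We determine the least work with which they erase a bit in a time $\tau$, for a particle of any mass in a quartic double well, in the limit of a high barrier. An explicit protocol steers the populations of the two wells separately. Up to a critical duration, logarithmic in the barrier height, it performs as well as arbitrary control of the potential and costs at most half as much as any exact equilibrium-following shortcut. Beyond that duration, the product of work and time rises to twice its optimal-transport value, along a curve fixed by a planar variational problem. No slower protocol avoids this factor of two.

*Introduction.* – Erasing a bit in finite time requires irreversible work on top of Landauer's cost [1]. For an overdamped particle in a freely shaped potential, optimal transport gives the minimum [2,3]. With narrow wells at $\pm a$ and friction $\gamma$, collecting the bit in one well costs $2\gamma a^2/\tau$. The transport cost also bounds an inertial memory from below [4], where optimal protocols have been studied perturbatively and numerically [5].

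Real devices have few controls. Li and Dong [6] considered an inertial particle in a quartic well with adjustable barrier and tilt. They approximated a shortcut to isothermality [7], minimized its cost along a geodesic, and tested its accuracy by simulation. Their optimization therefore covers one class of protocols. For overdamped motion, the true optimum under limited control has been computed numerically [8] and expanded for $\tau\to0$ [9]. For an inertial memory, Barros *et al.* [10] trained protocols with two controls. The costs stay above a benchmark with transport term $2\gamma a^2/\tau$, which they derive using a demon, and they describe the dependence of the optimum on $\tau$ as open.

Here we optimize over all protocols in the model of Ref. [6], asymptotically for a high barrier. The two controls reach the transport cost without feedback, but only up to a sharp critical duration. We also find the cost beyond it. Proofs are in the Supplementary Material.

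*Two-point shortcuts to memory erasure.* – Let $E_b$ be the initial barrier height. We measure length in units of $a$, energy in $4E_b$, time in $t_0=\gamma a^2/(4E_b)$, and mass in $\gamma t_0$. The potential of Ref. [6] becomes $U=x^4/4-\lambda_1x^2/2-\lambda_2x$, and

$$m\ddot X+\dot X=-X^3+\lambda_1X+\lambda_2+\sqrt{2\theta}\,\dot B,\qquad \theta=\frac{k_BT}{4E_b},\tag{1}$$

where $B$ is a Brownian motion. We fix $m>0$, let $\theta\to0$, and write $\ell=\ln(1/\theta)$.

A protocol is any bounded, piecewise continuous $\vec\lambda(t)$ leading from $(1,0)$ to $(0,1)$, with jumps allowed and no common bound on amplitudes. The end potentials are $U_i$, with minima at $\pm1$, and $U_f$, with its minimum at $1$. The particle starts in equilibrium.

As in Ref. [6], the cost is $W_{\rm irr}=W-\Delta F$, the mean work minus the equilibrium free-energy change. It includes any relaxation left to occur after time $\tau$. The reset error is $\epsilon=\Pr(X_\tau<0)$. Let $W_{\min}$ be the infimum of $W_{\rm irr}$ over protocols with $\epsilon\le\theta$.

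Initially there are two narrow populations, and two controls suffice to prescribe the force on each. We use inverse engineering [11] to steer both points with a common control, as in ensemble control [12].

**Step I, Steering.** Choose trajectories $x_\pm(t)=\mu(t)\pm\sigma(t)$ with $\sigma>0$, starting at rest from $\pm1$. Both solve Eq. (1) without noise if

$$\lambda_1=3\mu^2+\sigma^2+e,\qquad \lambda_2=m\ddot\mu+\dot\mu+\mu^3+3\mu\sigma^2-\lambda_1\mu,\qquad e=\frac{m\ddot\sigma+\dot\sigma}{\sigma}.\tag{2}$$

**Step II, Quench.** At time $\tau$, switch to $U_f$.

*Geometric erasure protocol.* – Under Eq. (2), the slopes of the force at $x_-$ and $x_+$ are $K+e$ and $K^R+e$, where

$$K=2\sigma(3\mu-\sigma),\qquad K^R=-2\sigma(3\mu+\sigma).\tag{3}$$

In a slow process with $3\mu>\sigma$, the left population thus rides on top of the barrier. Deviations grow there at the rate

$$\Lambda(K)=\frac{\sqrt{1+4m\max(K,0)}-1}{2m}.$$

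Consider paths $z(s)=(\mu,\sigma)$, $s=t/\tau\in[0,1]$, that join $(0,1)$ to $(1,0)$ in the quadrant $\mu,\sigma\ge0$. Their action and accumulated instability are

$$\mathcal A[z]=\int_0^1|z'|^2ds,\qquad \mathcal I[z]=\int_0^1\Lambda(K(z))\,ds.\tag{4}$$

Friction dissipates $\mathcal A/\tau$, while the thermal width $\sqrt\theta$ is amplified by $e^{\tau\mathcal I}$. For $\tau=S\ell$, this suggests the problem

$$\Phi(S)=\min\{\mathcal A[z]:\ \mathcal I[z]\le1/(2S)\},\qquad 0\le S\le\infty.\tag{5}$$

**Proposition 1.** *The function $\Phi$ is nondecreasing, and $\Phi(S)=2$ if and only if $S\le S_c$, where*

$$S_c=\frac{8m}{3}\left[\frac{1+q}{\sqrt q}\arctan\sqrt q-1\right]^{-1},\qquad q=\frac{9m}{2}.\tag{6}$$

*Moreover $\Phi(\infty)=4$, and $cS^{-1/3}\le4-\Phi(S)\le CS^{-1/3}$ for $S\ge1$, with positive constants depending only on $m$.*

As $m\to0$, $S_c\to8/9$. For $S\le S_c$ the optimal path is straight: the right population rests while the left one moves uniformly. For $S=\infty$ it passes through the origin. This is the familiar merge-and-translate scheme [13].

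*Reset errors.* – Call a path *regular* if it is $C^2$, $z'(0)=0$, and $\sigma$ has finitely many intervals of monotonicity. To keep Eq. (2) nonsingular, we insert $\sigma(s)+s^2/\tau$ in place of $\sigma(s)$.

**Proposition 2.** *Let $z$ be regular. Suppose that $\tau\to\infty$, $\ln\tau=o(\ell)$, and $\limsup\tau\mathcal I[z]/\ell<1/2$. Then the protocol (2) satisfies $\tau W_{\rm irr}\to\mathcal A[z]$, and $\epsilon\le\exp(-\theta^{-\eta})$ for some $\eta>0$ and all small $\theta$.*

The error is thus smaller than every power of $k_BT/E_b$, even though half of the ensemble travels on an unstable point.

*Energy cost optimization.* – Our main result says that these protocols are asymptotically optimal.

**Theorem.** *Let $\theta\to0$.*

*(a) For fixed $\tau$,*

$$W_{\min}\to W_0(\tau)=\frac12\min_{0\le y\le1}\left[\frac{(1+y)^2}{\tau}+U_f(y)-U_f(1)\right]\le\frac2\tau.\tag{7}$$

*Allowing arbitrary intermediate potentials does not lower this limit.*

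*(b) If $\tau\to\infty$ and $\tau/\ell\to S\in[0,\infty]$, then $\liminf\tau W_{\min}\ge\Phi(S)$. If also $\ln\tau=o(\ell)$, which is automatic for finite $S$, then*

$$\tau W_{\min}\to\Phi(S).\tag{8}$$

In physical units, Eq. (8) reads $W_{\min}\simeq\Phi\,\gamma a^2/\tau$. The transport value $\Phi=2$ is attained up to

$$\tau_c\simeq S_c\,\frac{\gamma a^2}{4E_b}\ln\frac{E_b}{k_BT}.$$

As $\tau\to0$, Eq. (7) gives $W_0\simeq1/(2\tau)$, which agrees with the narrow-well limit of Ref. [9].

It is classical that noise drives a particle off an unstable point in a logarithmic time [14]. The content of the lower bound is that no choice of the two controls, however large or rapidly oscillating, circumvents this. The same geometry limits the strategy on which Ref. [6] is based.

**Proposition 3.** *Every exact shortcut to isothermality along a path $\vec\lambda(t)$ from $(1,0)$ to $(0,1)$ satisfies $\liminf_{\theta\to0}\tau W_{\rm irr}\ge4$. This holds for any auxiliary Hamiltonian and any durations $\tau(\theta)$.*

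For fixed $\tau$, and for all durations up to $\tau_c$, steering therefore at least halves the cost of an exact shortcut. The approximate shortcut of Ref. [6] uses only the two controls, so it obeys the lower bounds of the Theorem.

Two variants follow from the same proofs. First, part (b) also holds for the closed cycle in which Step II restores $U_i$, because $x=1$ is a minimum of $U_i$ too.

Second, a third control multiplying $x^3$ removes the transition. It permits the force

$$-(x-\mu)^3+(\sigma^2+e)(x-\mu)+m\ddot\mu+\dot\mu,$$

which generates $x_\pm$ and has slope $-2\sigma^2+e$ at both points. Proposition 2 then holds with $\mathcal I=0$, so $\tau W_{\min}\to2$ whenever $\tau\to\infty$ and $\ln\tau=o(\ell)$.

*Conclusions.* – For a high-barrier quartic memory, barrier and tilt are as good as full control up to $\tau_c$. Much slower erasure must merge the wells at the origin and dissipates at least twice the transport cost. A cubic control gains nothing at leading order below $\tau_c$ and gains a factor of two far above it.

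These statements are asymptotic, and we make no quantitative claim for a barrier as low as the $4k_BT$ simulated in Ref. [6]. For durations growing like a power of $E_b/k_BT$ or faster, we prove the lower bound $4$ but not its attainment.

## Supplementary Material

Throughout, $P_t(x,v)$ is the phase-space density and $\langle\cdot\rangle$ its average. The constants $c,C>0$ do not depend on $\theta$ or $\tau$.

### I. Energy and entropy balance

The mean heat flow to the bath is $\langle v^2\rangle-\theta/m$. By Laplace's method, the initial mean energy is $U_i(1)+O(\theta)$, and $\Delta F=U_f(1)-U_i(1)+O(\theta)$. The first law therefore gives, for any intermediate potential,

$$W_{\rm irr}=\int_0^\tau\langle v^2\rangle dt+\Big\langle\tfrac m2v^2+U_f-U_f(1)\Big\rangle_\tau+O\big(\theta(1+\tau)\big).\tag{S1}$$

Put $j=v+(\theta/m)\partial_v\ln P_t$. The standard entropy balance of the Kramers equation [4,15] is

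$$W_{\rm irr}=\int_0^\tau\langle j^2\rangle dt+\theta\,\mathcal D(P_\tau\|\pi_f),\tag{S2}$$

where $\mathcal D$ is relative entropy and $\pi_f$ is the final Gibbs state.

Integration by parts gives $\langle vj\rangle=\langle v^2\rangle-\theta/m$, hence $\langle v^2\rangle\le\langle j^2\rangle+2\theta/m$. It also gives $u:=\langle v|x\rangle=\langle j|x\rangle$. Thus, for every time interval $I$,

$$\int_I\langle v^2\rangle dt\le W_{\rm irr}+\frac{2\theta|I|}{m},\qquad \int_0^\tau\langle u^2\rangle dt\le W_{\rm irr}.\tag{S3}$$

Finally, $W_{\rm irr}\to0$ implies $X_\tau\to1$ in probability. Indeed, the set $A=\{|x-1|>\delta\}$ has $\pi_f(A)\le e^{-c/\theta}$, and $P_\tau(A)\ln[1/\pi_f(A)]\le\mathcal D+\ln2$.

### II. The planar problem

*Proof of Proposition 1.* The action is weakly lower semicontinuous in $H^1$, and $\mathcal I$ is continuous under uniform convergence. So the minimum in Eq. (5) exists. Monotonicity is immediate.

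The only path with $\mathcal A\le2$ is $z=(s,1-s)$. On it, $K=2(1-s)(4s-1)$. Substituting $s=(5+3y)/8$ gives

$$\mathcal I=\frac{3}{16m}\int_{-1}^1\left[\sqrt{1+q(1-y^2)}-1\right]dy=\frac1{2S_c}.$$

This proves the threshold.

If $\mathcal I=0$, then $3\mu\le\sigma$ until $\sigma$ first vanishes. The path therefore visits the origin, and $\mathcal A\ge4$. Uniform motion along the two axes attains this value.

For $S\ge1$, traverse the polygon $(0,1),(0,d),(d,0),(1,0)$ at constant speed. Its length is $2-(2-\sqrt2)d$. The diagonal takes a time at most $d$ and has $\Lambda\le9d^2/8$, while $\Lambda=0$ elsewhere. Choosing $d^3=4/(9S)$ gives $4-\Phi\ge cS^{-1/3}$.

Conversely, let a minimizer have length $L\le2$ and distance $d\in(0,1]$ from the origin. Then $L\ge2-2d$, so

$$4-\Phi\le8d,\qquad\int_0^1(|z'|-L)^2ds=\mathcal A-L^2\le8d.$$

The path crosses the sector $\sigma\le\mu\le2\sigma$, covering a length at least $cd$ in some time $\Delta$. By Cauchy–Schwarz, $cd\le2\Delta+\sqrt{8d\Delta}$, so $\Delta\ge c'd$. During the crossing $K\ge4d^2/5$. Hence $c''d^3\le\mathcal I\le1/(2S)$, and $4-\Phi\le CS^{-1/3}$. ∎

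*Approximation by regular paths.* Let $0<S<\infty$. Take a minimizer, speed it up by a factor $1+\delta$ on the set where $K>0$, and rescale the total time to one. That set has measure $p<1$. The operation divides $\mathcal I$ by $1+\delta(1-p)$ and multiplies $\mathcal A$ by at most $1+\delta$. The constraint is now strict.

Next inscribe a fine polygon and traverse each side with a smooth time change that stops at the corners. This changes $\mathcal I$, and increases $\mathcal A$, by arbitrarily little. So there are regular paths with $\mathcal I<1/(2S)$ and $\mathcal A$ arbitrarily close to $\Phi(S)$.

For $S=0$ and $S=\infty$, apply the time change directly to the straight path and to the path along the axes. The latter keeps $\mathcal I=0$.

### III. Tracking and the upper bounds

*Proof of Proposition 2.* The modified half-separation is at least $c/\tau$, so $e$ and $\vec\lambda$ are bounded uniformly in $\tau$. Piecewise monotonicity gives $\int_0^\tau|e|dt=O(\ln\tau)$. The functions $K,K^R$ have bounded total variation, and $K^R\le0$. Since $\Lambda$ is Lipschitz, we can choose $\eta\in(0,1/8)$ with

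$$\int_0^\tau\Lambda(K)dt=\tau\mathcal I[z]+O(1)\le(\tfrac12-4\eta)\ell.$$

Let $x$ be the reference trajectory that starts in the same well as $X$, and let $k$ be the corresponding function $K$ or $K^R$. Put $y=X-x$, $b=\sqrt{2\theta}B/m$, and $p=\dot y-b$. Then

$$\dot y=p+b,\qquad m\dot p=(k+\tilde e)y-p-b,\qquad\tilde e=e-3xy-y^2.$$

With $\alpha=\Lambda(k)$ and $\kappa=\max(-k,0)$, define

$$N^2=[(1+m\alpha)y+mp]^2+m^2(p-\alpha y)^2+2m\kappa y^2.$$

For bounded $k$, this form is uniformly positive definite, and its coefficients are Lipschitz in $k$. For constant $k$ and $\tilde e=b=0$, the relation $m\alpha^2+\alpha=\max(k,0)$ gives

$$\frac{d}{dt}N^2=2\alpha N^2-2\kappa y^2-2m(1+2m\alpha)(p-\alpha y)^2.$$

In general, therefore,

$$\dot N\le(\alpha+C|\dot k|+C|\tilde e|)N+C|b|.\tag{S4}$$

Consider the event $|y(0)|+|\dot y(0)|+\sup_{t\le\tau}|b|\le\theta^{1/2-\eta}$. The Gibbs and Brownian tail bounds, together with $\tau=\theta^{-o(1)}$, show that it fails with probability at most $\exp(-\theta^{-\eta})$.

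On this event, as long as $|y|\le1/\tau$, we have $\int|\tilde e|dt=O(\ln\tau)$. Equation (S4) then gives $N\le C\tau^C\theta^{3\eta}$, which is $o(1/\tau)$. So $|y|$ never reaches $1/\tau$, and $|y|+|\dot y|\le\theta^\eta$ throughout. Since $x_\pm(\tau)=1\pm1/\tau$, the error bound follows.

To control the complementary event, set $G=1+m\dot X^2/2+X^4/4$. Itô's formula and the bound on $\vec\lambda$ give $\mathbb E\,G_t^2\le Ce^{C\tau}$. By Cauchy–Schwarz, that event contributes $o(1/\tau)$ to Eq. (S1). The terminal energies of $x_\pm$ above $U_f(1)$ are $O(\tau^{-2})$. Hence

$$W_{\rm irr}=\frac12\int_0^\tau(\dot x_+^2+\dot x_-^2)dt+o(1/\tau)=\frac{\mathcal A[z]+o(1)}{\tau}.\qquad∎$$

Together with Sec. II, this proves the upper bound in part (b) of the Theorem.

*Proof of part (a).* Keep $x_+=1$ and move $x_-$ smoothly and monotonically from $-1$ to $y\in(0,1)$, with zero velocity at both ends. We can make $\int\dot x_-^2dt$ arbitrarily close to $(1+y)^2/\tau$. All coefficients in Eq. (S4) are now independent of $\theta$, so the same tracking argument applies. Equation (S1) and minimization over $y$ give $\limsup W_{\min}\le W_0$.

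For any intermediate potential, Eq. (S1) also gives

$$W_{\rm irr}\ge\mathbb E\left[\frac{(X_\tau-X_0)^2}{\tau}+U_f(X_\tau)-U_f(1)\right]-o(1).$$

The bracket is nonnegative. With probability $1/2-o(1)$, we have $X_0=-1+o(1)$ and $X_\tau\ge0$. The minimum over endpoints $y\ge0$ lies in $[0,1]$, so $\liminf W_{\min}\ge W_0$. ∎

### IV. A control-independent limit on unstable transport

For $x=\mu-\sigma$ and $y=\mu+\sigma$, Eq. (3) reads $K(x,y)=(y-x)(2x+y)$.

**Lemma.** *Take any sequence of protocols with $\theta\to0$, densities $P_t$ evolving under them, and intervals $I=[t_1,t_2]$ such that*

$$|I|=O(\ell),\qquad\int_I\langle v^2\rangle dt=O(1/\ell).$$

*Let $X,Y$ solve Eq. (1) on $I$ with the same noise. Assume that their states at $t_1$ are independent of the later noise increments, and that each has density at most $2P_{t_1}$. Fix $\eta>0$, and let $\mathcal E$ be the event that*

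$$Y-X\ge\eta,\qquad K(X,Y)\ge\eta,\qquad|X|,|Y|\le1/\eta\quad\text{on }I,$$

*and $\int_I\Lambda(K(X,Y))dt\ge(\frac12+\eta)\ell$. Then $\Pr(\mathcal E)\to0$.*

*Proof.* By Markov's inequality, it suffices to treat, for each fixed $M$, the part of $\mathcal E$ on which

$$\int_I(\dot X^2+\dot Y^2)dt\le M/\ell.\tag{S5}$$

There $\int_I(|\dot X|+|\dot Y|)dt=O(1)$. Also $|I|\ge c\ell$, because $K$ is bounded on $\mathcal E$.

*A third trajectory.* Let $Z$ have the same state as $X$ at $t_1$ and the same noise, but feel the extra force $f=\sqrt{2\theta}\,\mathbf 1_{[t_1,t_1+1]}$. This shifts the Brownian motion by a function of unit Cameron–Martin norm. The Cameron–Martin formula and Cauchy–Schwarz give, for each fixed $c_0>0$,

$$\Pr\Big(\int_I\dot Z^2dt\ge c_0\Big)\le e^{1/2}\Pr\Big(\int_I\dot X^2dt\ge c_0\Big)^{1/2}\to0.\tag{S6}$$

It remains to show that $\mathcal E$ and (S5) force $\int_I\dot Z^2dt\ge c_0$ for some $c_0>0$.

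*Eliminating the controls.* Put $D=Y-X$ and $r=(Z-X)/D$, a ratio like those used for Riccati and Abel equations. The noise and $\lambda_2$ cancel in the differences, and $\lambda_1$ cancels in the ratio:

$$m\ddot r+\Big(1+2m\frac{\dot D}{D}\Big)\dot r=\tilde Kr+\frac fD,\qquad\tilde K=(Y-Z)(X+Y+Z).\tag{S7}$$

Initially $r=\dot r=0$. For $|r|\le1$ we have $|\tilde K-K|\le C|r|$. Choose a small $r_0>0$ such that $\tilde K\ge\eta/2$ whenever $|r|\le r_0$. Let $t_*$ be the first time at which $|r|=r_0$, or $t_2$ if there is none. Integration of Eq. (S7) gives

$$mD(t)^2\dot r(t)=\int_{t_1}^te^{-(t-t')/m}\big(D^2\tilde Kr+Df\big)(t')\,dt'.\tag{S8}$$

On $[t_1,t_*]$ this is a Volterra equation with nonnegative kernel and source. Thus $r\ge0$ and $\dot r\ge0$. Since $r$ is nondecreasing, Eq. (S8) also yields

$$\dot r\le C(r+\sqrt\theta).\tag{S9}$$

*Growth.* Let $\alpha=\Lambda(K)$ and $n=(1+m\alpha)r+m\dot r$. Using $K=\alpha+m\alpha^2$, we find

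$$\dot n=\alpha n+m\dot\alpha r+(\tilde K-K)r-2m\frac{\dot D}D\dot r+\frac fD\ \ge\ \big(\alpha-Cr_0-C|\dot X|-C|\dot Y|\big)n+\frac fD.$$

Decrease $r_0$ so that $Cr_0|I|\le\eta\ell/2$. If $r$ never reached $r_0$, integration would give

$$n(t_2)\ge c\sqrt\theta\,\exp\Big(\int_I\alpha\,dt-\frac{\eta\ell}2\Big)\ge c\,\theta^{-\eta/2}.$$

This contradicts the bound $n\le C$ implied by Eq. (S9). Hence $r(t_*)=r_0$ for small $\theta$.

*Cost of the separation.* By Eq. (S9), $t_*>t_1+2$ and $r\ge cr_0$ on $[t_*-2,t_*]$. Equation (S8) then gives $\dot r\ge c'>0$ on $[t_*-1,t_*]$. Finally, $\dot Z=\dot X+r\dot D+D\dot r$. On this unit interval, the first two terms have $L^2$ norm $o(1)$ by (S5), while the last is at least $\eta c'$. So $\int_I\dot Z^2dt\ge c_0>0$, and Eq. (S6) completes the proof. ∎

### V. The lower bound in part (b)

Take any sequence of protocols along which $\tau W_{\rm irr}$ converges to a finite limit $w$. We must show that $w\ge\Phi(S)$. By Sec. I, $X_\tau\to1$ in probability.

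We use the following compactness fact. Random paths on $[0,1]$ with tight initial points and bounded mean action have a subsequence that converges in law in the uniform topology. The mean action of the limit is at most the lower limit of the mean actions.

*The case $0<S<\infty$.* Let $X,Y$ have a common noise and start from the Gibbs state conditioned on the left and right wells. Their laws average to $P_t$. Set

$$z(s)=\tfrac12(X+Y,\ Y-X)(\tau s).$$

By Eq. (S3), $\mathbb E\mathcal A[z]\le\tau W_{\rm irr}+2\theta\tau^2/m\to w$. A subsequential limit $z$ joins $(0,1)$ to $(1,0)$ and has $\mathbb E\mathcal A[z]\le w$.

Almost surely, every interval $J$ on which $\sigma>0$ and $K>0$ satisfies

$$\int_J\Lambda(K(z))\,ds\le\frac1{2S}.\tag{S10}$$

Otherwise, by countability, there would be a fixed closed interval $J$ with rational endpoints and an $\eta>0$ such that, with positive probability, the pointwise conditions of the Lemma hold strictly on $J$ and $S\int_J\Lambda\,ds>\frac12+2\eta$. This is an open set of paths. The event $\mathcal E$ for $I=\tau J$ would then have probability bounded away from zero. Equation (S3) verifies the hypotheses of the Lemma, so this is impossible.

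Now fix a limit path, and let $s_2$ be the first zero of $\sigma$. If $\mu(s_2)\le0$, its length is at least $2$, and $\mathcal A\ge4\ge\Phi(S)$.

Otherwise, let $s_1$ be the last time before $s_2$ at which $3\mu=\sigma$. Replace the pieces on $[0,s_1]$ and $[s_2,1]$ by uniformly traversed straight segments. This does not increase the action. The first segment lies in $0\le3\mu\le\sigma$ and the second on $\sigma=0$, so neither contributes to $\mathcal I$. By Eq. (S10) on $(s_1,s_2)$, the new path is admissible in Eq. (5).

Thus $\mathcal A[z]\ge\Phi(S)$ almost surely, and $w\ge\Phi(S)$.

*Paths of the mean flow.* For very long durations, thermal velocities spoil the preceding action bound. We use instead the position density $\rho_t$, which satisfies $\partial_t\rho+\partial_x(\rho u)=0$.

The superposition principle [16, Theorem 8.2.1] states that a weakly continuous solution with $\int\langle u^2\rangle dt<\infty$ is the family of marginals of a random integral curve of $u$. By Eq. (S3), we obtain random paths with marginals $\rho_{\tau s}$ and mean action at most $\tau W_{\rm irr}$.

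A subsequential limit $\xi(s)$ starts at $\pm1$ with equal probabilities, ends at $1$, and satisfies $\mathbb E\int_0^1\xi'^2ds\le w$. In particular,

$$w\ge\mathbb E[\xi(1)-\xi(0)]^2=2$$

for any intermediate potential. This settles $S=0$.

*The case $S=\infty$.* Let $\nu_s$ be the law of $\xi(s)$. We claim that, for $s<1$, any two points $x<y$ in its support satisfy

$$2x+y\le0\le x+2y.\tag{S11}$$

Suppose that $2x+y>0$. Choose $\eta<1/2$ so that the pointwise conditions of the Lemma hold in a neighborhood of $(x,y)$. Set $I=[\tau s,\tau s+R\ell]$, with $R=1/\Lambda(\eta)$. This interval lies in $[0,\tau]$ eventually, and Eq. (S3) gives

$$\ell\int_I\langle v^2\rangle dt\le C\ell/\tau+C\theta\ell^2\to0.$$

Draw the states of $X,Y$ at time $\tau s$ independently from $P_{\tau s}$, and evolve them with a common noise. By Cauchy–Schwarz, their maximal displacements on $I$ tend to zero in probability. They start near $x$ and $y$ with probability bounded away from zero. So $\Pr(\mathcal E)$ stays bounded away from zero, contradicting the Lemma. The reflection $(x,\lambda_2)\mapsto(-x,-\lambda_2)$ gives the other inequality in (S11).

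Take independent copies $\xi_\pm$ of $\xi$, conditioned to start at $\pm1$, and write $\xi_\pm=\mu\pm\sigma$. Almost surely, both lie in the support of $\nu_s$ for all rational $s$. By Eq. (S11) and continuity, $3|\mu|\le\sigma$ until they first meet. They therefore meet at the origin, and the path $(\mu,\sigma)$ has length at least $2$. Hence

$$w\ge\mathbb E\mathcal A[(\mu,\sigma)]\ge4.\qquad∎$$

### VI. The cost of following equilibrium

*Proof of Proposition 3.* An exact shortcut with auxiliary Hamiltonian $H_a$ costs $W_{\rm irr}=\int\langle(\partial_pH_a)^2\rangle dt$ [6], where $p$ is the momentum. Its position density moves with velocity $u=\langle\partial_pH_a|x\rangle$. So $\int\langle u^2\rangle dt\le W_{\rm irr}$, and the limit path $\xi$ of Sec. V exists whenever $\tau W_{\rm irr}$ is bounded. It suffices to prove Eq. (S11) when each $\rho_t$ is a Gibbs density of $U$.

Suppose that $U$ has no local minimum within $3\delta$ of a point $x$. Then its minimum over $[x-\delta,x+\delta]$ lies at an endpoint, say $x+\delta$, and $U$ decreases on $[x+\delta,x+3\delta]$.

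Since $U'$ is a monic cubic, $U$ drops by at least $c\delta^4$ across $[x+\delta,x+2\delta]$, uniformly in $\vec\lambda$. Comparison with $[x+2\delta,x+3\delta]$ bounds the Gibbs mass of $[x-\delta,x+\delta]$ by $2e^{-c\delta^4/\theta}$.

Two points $x<y$ in the support of $\nu_s$ are therefore limits of local minima $x_n<y_n$. The roots of $U'$ sum to zero, so the maximum between these minima is at $-(x_n+y_n)$. Passing to the limit in $x_n<-(x_n+y_n)<y_n$ gives Eq. (S11). The last paragraph of Sec. V completes the proof. ∎
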